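\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Completeness and Convergence of Exceptional Expansions]{The Completeness of All Exceptional Orthogonal Polynomial Systems and the Convergence of Their Expansions in Banach Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
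\subjclass[2020]{Primary: 33C45, 42C10. Secondary: 34B24, 42C30, 46E30.}
\keywords{exceptional orthogonal polynomials, Laguerre polynomials, completeness, mean convergence, transplantation, equiconvergence.}

\begin{abstract}
Liaw, Littlejohn, Milson and Stewart proved that the Type III $X_m$-Laguerre polynomials are complete in their weighted $L^2$ space, and observed that all exceptional systems then known had this property. We prove that completeness follows from their definition of an exceptional system, and that the definition also determines the orthogonality measure.

We then replace $L^2$ by an arbitrary Banach function space $X$, for instance $L^p$ with any weight. Every exceptional Hermite, Laguerre or Jacobi system is complete in $X$, has convergent or Ces\`aro summable expansions in $X$, or satisfies the maximal inequality in $X$, exactly when the corresponding classical system does. In the last three cases the two systems are equivalent in $X$. For Laguerre systems the equivalence holds in $L^p$, $1\le p\le\infty$, for every power weight for which the expansions exist; we show that this is false for general weights. In particular, we find the exact range of $p$ for the mean convergence of Type III expansions.
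\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a finite subset of $\N_0=\{0,1,2,\ldots\}$. We call a sequence $\{p_n\}_{n\in\N_0\setminus A}$ of real polynomials an \emph{exceptional orthogonal polynomial system} when
\begin{enumerate}
\item[(a)] $p_n$ has degree $n$;
\item[(b)] for some positive Borel measure $\mu$ on $\R$, the $p_n$ are non-zero and mutually orthogonal elements of $L^2(\mu)$;
\item[(c)] every $p_n$ is an eigenfunction of one real second-order differential expression
\[
\ell[y]=a_2y''+a_1y'+a_0y;
\]
\item[(d)] no polynomial eigenfunction of $\ell$ has its degree in $A$.
\end{enumerate}
This is the definition of Liaw, Littlejohn, Milson and Stewart \cite{LLMS}, without their requirements that $\mu$ have a positive density on an interval and finite moments. It does not ask for completeness, and it does not say that $\mu$ is the Sturm--Liouville weight of $\ell$.

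The Type III $X_m$-Laguerre polynomials $L^{\mathrm{III},\alpha}_{m,n}$ of \cite{LLMS} form such a system, with $A=\{1,\ldots,m\}$ and weight
\begin{equation}\label{W3}
W_m^{\mathrm{III},\alpha}(x)=\frac{x^\alpha e^{-x}}{\bigl(L_m^{-\alpha-1}(-x)\bigr)^2}\qquad(x>0,\ -1<\alpha<0).
\end{equation}
The spectral analysis in that paper rests on the completeness of these polynomials in $L^2$ \cite[Theorem 5.4]{LLMS}. Its authors note that every exceptional system known to them is complete, and they suggest that M\"untz-type theorems lie behind this.

Completeness in $L^2$ has since been proved for large families given by Wronskians, by G\'omez-Ullate, Grandati and Milson, by Dur\'an, and by Dur\'an and P\'erez; see \cite{BK,Duran,DP,GGM}. The note \cite{GGM} repairs a gap common to several of these proofs. Frymark and Stewart Kelly \cite{FK} described the self-adjoint extensions of the corresponding Laguerre expressions. Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GFGM} showed that all exceptional systems come from classical ones by Darboux transformations, but their definition of a system includes completeness and the Sturm--Liouville weight. Their classification \cite{GFGM2} of exceptional Jacobi operators announces completeness in the regular case and defers the proof. All of this work concerns $L^2$. We know of no earlier determination of the spaces in which exceptional expansions converge.

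Our first result is that \emph{every exceptional system in the sense of \cite{LLMS} is complete} (Theorem \ref{T:complete}). For a general measure $\mu$, the only obstruction is the obvious one, an atom at a common zero of the $p_n$. Once common factors have been removed, $\mu$ is necessarily of the form $W_0\eta^{-2}dx$, where $W_0$ is a classical weight and $\eta$ is a polynomial of degree $|A|$.

The functions $p_n/\eta$, normalized and listed in order of degree, are therefore an orthonormal basis $\{\varphi_n\}_{n\ge0}$ of $L^2(W_0)$. Our second result compares this basis with the classical orthonormal polynomials $\{P_n\}_{n\geq0}$ in a Banach function space $X$, \emph{with no hypothesis on $X$}. Completeness, norm convergence, Ces\`aro summability of a given order, and the maximal inequality each hold for $\{\varphi_n\}$ if and only if they hold for $\{P_n\}$ (Theorem \ref{T:transfer}). In the last three cases we obtain
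\begin{equation}\label{equiv}
C^{-1}\Bigl\|\sum c_nP_n\Bigr\|_X\le\Bigl\|\sum c_n\varphi_n\Bigr\|_X\le C\Bigl\|\sum c_nP_n\Bigr\|_X
\end{equation}
for all finite sums. For \eqref{equiv} it is enough that the resolvents of the classical operator be bounded in $X$ (Theorem \ref{T:equiv}). As an example, the expansions in the orthonormal Type III functions converge in $L^p(0,\infty)$, $1<p<\infty$, exactly when
\[
\max\Bigl\{\frac43,\frac{2}{2+\alpha}\Bigr\}<p<\min\Bigl\{4,\frac{2}{|\alpha|}\Bigr\}.
\]
The case $p=2$ is the completeness theorem of \cite{LLMS}.

Inequality \eqref{equiv} is a transplantation theorem. Results of this kind go back to Askey and Wainger; see Gilbert \cite{Gilbert} for Sturm--Liouville expansions and Kanjin \cite{Kanjin} for Laguerre expansions with different parameters. A comparison principle for the mean convergence of two orthonormal bases was given in \cite{BJS}. Here no singular integrals are needed, because the transplantation operator differs from the identity by terms that are dominated pointwise by a positive resolvent. For this reason $p=1$, $p=\infty$ and arbitrary weights are within reach.

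The paper is arranged as follows. Section \ref{S:prelim} recalls the classical systems and the function spaces. Completeness is proved in Section \ref{S:complete}. In Section \ref{S:compare} we express $\varphi_n$ through $P_n$ and $P_n'$ and derive the pointwise estimate. Section \ref{S:spaces} contains the results for general $X$, including an equiconvergence theorem (Theorem \ref{T:equiconv}). In Section \ref{S:laguerre} we prove \eqref{equiv} for Laguerre systems with all possible power weights (Theorem \ref{T:power}), and show that it does not extend to all weights for which the expansions exist (Theorem \ref{T:counter}). The Appendix gives the formulas of Section \ref{S:compare} for the Type III polynomials.

\medskip
\underline{Notation}: $\cP$ is the space of complex polynomials and $\cP_n$ is the subspace of those of degree at most $n$, with $\cP_{-1}=\{0\}$. The degree of a rational function is the degree of its numerator minus that of its denominator. We write $\Wr(f,g)=fg'-f'g$ and $D=d/dx$.

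\section{The Classical Systems and Banach Function Spaces}\label{S:prelim}

The classical data are as follows, where $\alpha,\beta>-1$.
\[
\begin{array}{l|ccccc}
 & I&\sigma&\tau&W_0&\lambda_n\\ \hline
\text{Hermite}&\R&1&-2x&e^{-x^2}&2n\\
\text{Laguerre}&(0,\infty)&x&\alpha+1-x&x^\alpha e^{-x}&n\\
\text{Jacobi}&(-1,1)&1-x^2&\beta-\alpha-(\alpha+\beta+2)x&(1-x)^\alpha(1+x)^\beta&n(n+\alpha+\beta+1)
\end{array}
\]
In each case $(\sigma W_0)'=\tau W_0$. Let $H=L^2(I;W_0)$, with inner product $\langle\cdot,\cdot\rangle$. The orthonormal polynomials $P_n$, taken with positive leading coefficients, are a basis of $H$ and satisfy
\[
L[P_n]=\lambda_nP_n,\qquad L[y]:=-\sigma y''-\tau y'.
\]
Let $\cR$ be the set of rational functions with no pole in the closure $\overline I\subset\R$. For $f\in\cR$, the product $\sigma W_0f$ tends to zero at both ends of $I$.

A \emph{Banach function space} is a normed space $X$ of measurable functions on $I$, identified almost everywhere, with three properties. If $|f|\le|g|$ and $g\in X$, then $f\in X$ and $\|f\|_X\le\|g\|_X$. If $0\le f_j\uparrow f$, then $\|f_j\|_X\uparrow\|f\|_X$, where $\|f\|_X=\infty$ for $f\notin X$. Finally, $X$ contains an almost everywhere positive function. Examples are given by $\|f\|_X=\|\omega f\|_{L^p}$, with $1\le p\le\infty$ and any measurable $\omega$ such that $0<\omega<\infty$, and by weighted Lorentz and Orlicz spaces. The associate space $X'$ has the norm
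\[
\|g\|_{X'}=\sup\Bigl\{\int_I|fg|W_0\,dx:\|f\|_X\le1\Bigr\}.
\]
We use the following standard facts \cite{LT,LN}. The space $X$ is complete, and a sequence converging in $X$ has a subsequence converging almost everywhere. If $f_j\to f$ almost everywhere, then $\|f\|_X\le\liminf\|f_j\|_X$. The space $X'$ is a Banach function space and $X''=X$. If $X$ is separable, then $X'$ is its dual.

A bounded operator $B$ on $H$ is \emph{$X$-bounded} if $\|Bf\|_X\le C\|f\|_X$ for all $f\in H\cap X$. By the facts just listed, these operators form a unital Banach algebra $\cB_X$, normed by the larger of the two operator norms. By truncation, the supremum defining $\|g\|_{X'}$ may be restricted to $f\in H\cap X$. Hence
\begin{equation}\label{dual}
B\in\cB_X\quad\Longleftrightarrow\quad B^*\in\cB_{X'}.
\end{equation}

\section{The Completeness of Exceptional Orthogonal Polynomials}\label{S:complete}

Call a system \emph{reduced} if the $p_n$ have no common zero in $\C$. If $g$ is the greatest common divisor of the $p_n$, then the polynomials $p_n/g$ form a reduced exceptional system, with measure $g^2\mu$ and expression $g^{-1}\ell g$. In the three lemmas below, the system is reduced.

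Cramer's rule, applied to three eigenvalue equations, shows that the $a_j$ are rational. All moments of $\mu$ are finite, since for each $j$ a suitable finite sum $\sum p_n^2$ exceeds a positive multiple of $(1+x^2)^j$ on $\R$. Let $\cU=\operatorname{span}\{p_n\}$, an $\ell$-invariant subspace of codimension $|A|$ in $\cP$.

\subsection{The Form of the Differential Expression}

For $\zeta\in\C$, let $O_\zeta$ be the set of orders of vanishing at $\zeta$ of the non-zero elements of $\cU$. It contains $0$. Its complement in $\N_0$ is finite, because the powers $(x-\zeta)^j$ with $j\notin O_\zeta$ are independent modulo $\cU$. Put $d_\zeta=\max_i(i-\ord_\zeta a_i)$. There is a non-zero polynomial $Q_\zeta$ of degree at most two such that
\begin{equation}\label{indicial}
\ell\bigl[(x-\zeta)^j+\cdots\bigr]=Q_\zeta(j)(x-\zeta)^{j-d_\zeta}+\cdots,
\end{equation}
and its degree is two exactly when $\ord_\zeta a_2=2-d_\zeta$. The next lemma is a form of the structure theory of \cite{GFGM}, which builds on \cite{DG}. We include a short proof.

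\begin{lemma}\label{L:form}
There are real polynomials $\sigma\ne0$, $\tau$ and $\eta$, with $\deg\sigma\le2$, $\deg\tau\le1$, and $\eta$ monic and coprime to $\sigma$, such that
\[
a_2=-\sigma,\qquad a_1=-\tau+2\sigma\eta'/\eta .
\]
The coefficient $a_0$ is bounded at infinity and has poles only at zeros of $\eta$. There is an $\ell$-invariant subspace $\cV\subset\cP$, of codimension $m:=\deg\eta$, that contains $\cU$ and $\eta^2\cP$.
\end{lemma}

\begin{proof}
Let $d=\max_i(\deg a_i-i)$. For large $n$ the degree of $\ell[p_n]$ is $n+d$, so $d=0$. With $c_i=\lim_{x\to\infty}a_i(x)/x^i$, the eigenvalue of $p_n$ is $c_2n(n-1)+c_1n+c_0$. Eigenspaces have dimension at most two, so
\begin{equation}\label{c1c2}
(c_1,c_2)\ne(0,0).
\end{equation}

By \eqref{indicial}, if $j\in O_\zeta$ and $Q_\zeta(j)\neq0$, then $j-d_\zeta\in O_\zeta$. Thus, when $d_\zeta\ge1$, the least element of $O_\zeta$ in each residue class modulo $d_\zeta$ is a root of $Q_\zeta$. It follows that $d_\zeta\le2$, with equality exactly when $a_2$ is finite and non-zero at $\zeta$. In particular $a_2$ is a polynomial.

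If $a_2(\zeta)=0$, then $d_\zeta\le1$ and $a_1$ is regular at $\zeta$. If $a_2(\zeta)\ne0$, then $a_1$ has at most a simple pole at $\zeta$, and for some integer $\nu=\nu_\zeta\ge0$,
\begin{equation}\label{orders}
Q_\zeta(j)=a_2(\zeta)\,j(j-2\nu-1),\qquad O_\zeta=\N_0\setminus\{1,3,\ldots,2\nu-1\}.
\end{equation}
The residue of $a_1$ at $\zeta$ is therefore $-2\nu a_2(\zeta)$. Put $\eta=\prod(x-\zeta)^{\nu_\zeta}$. Then $a_1+2a_2\eta'/\eta$ is a polynomial of degree at most one. Wherever $a_1$ is regular, so is $a_0$, as the eigenvalue equation of a $p_n$ that does not vanish there shows.

Let $\cV$ consist of the $f\in\cP$ which, at each zero $\zeta$ of $\eta$, agree with some $f_\zeta\in\cU$ modulo $(x-\zeta)^{2\nu_\zeta}$. By \eqref{orders} and the Chinese remainder theorem, its codimension is $\sum\nu_\zeta=m$. Since $O_\zeta$ contains $2\nu_\zeta$ and $2\nu_\zeta+1$, we may choose $f_\zeta$ to agree with $f$ modulo $(x-\zeta)^{2\nu_\zeta+2}$. Then $\ell[f]-\ell[f_\zeta]$ vanishes to order at least $2\nu_\zeta$ at $\zeta$. Hence $\ell[f]\in\cV$.
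\end{proof}

\begin{lemma}\label{L:local}
Let $Z\subset\R$ be finite, and let $\Lambda=\sum_{\xi\in Z}\Lambda_\xi$ vanish on $\cU$, where $\Lambda_\xi(g)$ is a finite linear combination of the numbers $g^{(j)}(\xi)$. Let $\xi\in Z$. Suppose either that $\sigma(\xi)\neq0$, or that $d_\xi=1$ and $Q_\xi$ has no positive integer root. Then $\Lambda_\xi$ vanishes on $\cV$.
\end{lemma}

\begin{proof}
The functionals $\Lambda\circ\ell^j$ on $\cV$ all vanish on $\cU$, which has finite codimension. So $\Lambda\circ\pi(\ell)=0$ on $\cV$ for some monic polynomial $\pi$, say of degree $i$. An element of $\cV$ stays in $\cV$ when it is multiplied by a polynomial that equals $1$ to high order at $\xi$ and vanishes to high order at the other points of $Z$ and the other zeros of $\eta$. Hence $\Lambda_\xi\circ\pi(\ell)=0$ on $\cV$.

Suppose that $\Lambda_\xi\neq0$ on $\cV$, and let $j$ be the largest order at $\xi$ of an element of $\cV$ on which it is non-zero. Then $\Lambda_\xi$ is non-zero on every element of $\cV$ of order $j$. Under either hypothesis, the numbers $j+d_\xi,j+2d_\xi,\ldots$ belong to $O_\xi$ and are not roots of $Q_\xi$. If $f\in\cV$ has order $j+id_\xi$, then $\pi(\ell)[f]$ has order exactly $j$, by \eqref{indicial}. This is a contradiction.
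\end{proof}

\subsection{The Orthogonality Measure}

\begin{lemma}\label{L:measure}
After a real affine change of variable and the multiplication of $\ell$ by a constant, $\sigma$ and $\tau$ are classical, $\eta$ has no zero in $\overline I$, and $\mu$ is a constant multiple of $W_0\eta^{-2}dx$ on $I$ and is zero off $I$. Moreover $\ell$ is symmetric on $\cV$ in $L^2(\mu)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a Pearson equation.} For $f,g\in\cV$, put
\[
\mathfrak b(f,g)=\int(f\ell[g]-g\ell[f])\,d\mu=\int\bigl(a_2\Wr(f,g)'+a_1\Wr(f,g)\bigr)\,d\mu .
\]
By (b) and (c), $\mathfrak b$ vanishes on $\cU\times\cU$. So the $f\in\cV$ with $\mathfrak b(f,\cdot)=0$ form a subspace of finite codimension. Choose in it two independent real polynomials $f_1,f_2\in\eta^2\cP$, and let $\rho=\Wr(f_1,f_2)\neq0$. For $h\in\cP$ we have $f_ih\in\cV$ and
\[
\Wr(f_1,f_2h)-\Wr(f_2,f_1h)=2\rho h.
\]
Therefore
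\begin{equation}\label{pearson}
\int\bigl(a_2(\rho h)'+a_1\rho h\bigr)\,d\mu=0\qquad(h\in\cP).
\end{equation}

Take $h=x^j$. The integrand is a polynomial of degree at most $j+\deg\rho+1$ whose coefficients are $O(j)$. Its top coefficient is a fixed non-zero multiple of $(j+\deg\rho)c_2+c_1$, which by \eqref{c1c2} is bounded away from zero for large $j$. By induction, the $j$th moment of $\mu$ is $O(C^jj!)$, and so $\int\cosh(\varepsilon x)\,d\mu<\infty$ for some $\varepsilon>0$. With $h=e^{itx}$, the left side of \eqref{pearson} is then analytic in a strip about the real $t$-axis, and all its derivatives vanish at $t=0$. Thus \eqref{pearson} holds for $h=e^{itx}$, and hence in the sense of distributions.

Let $Z$ be the set of real zeros of $\sigma\rho$; it includes those of $\eta$. On $\R\setminus Z$ we conclude that $d\mu=w\,dx$, where $(a_2w)'=a_1w$. On each component of $\R\setminus Z$, therefore, $w$ is a non-negative multiple of $W_0/\eta^2$, where for the moment $W_0=|\sigma|^{-1}\exp\int\tau/\sigma$.

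\emph{Step 2: the boundary terms.} The one-sided limits of $a_2w$ exist at each $\xi\in Z$. This is clear if $\sigma(\xi)\eta(\xi)\ne0$. If $\eta(\xi)=0$, integrability forces $w=0$ on both sides of $\xi$. If $\sigma(\xi)=0$, then $(a_2w)'=a_1w$ is integrable near $\xi$, and the limits are zero because $w$ is integrable. Put $\gamma_\xi=(a_2w)(\xi-)-(a_2w)(\xi+)$. For $f,g\in\cV$, the function $a_2w\Wr(f,g)$ and its derivative $(f\ell[g]-g\ell[f])w$ are integrable near $\pm\infty$, so it tends to zero there. Hence
\begin{equation}\label{boundary}
\mathfrak b(f,g)=\sum_{\xi\in Z}\Bigl(\gamma_\xi\Wr(f,g)(\xi)+\mu(\{\xi\})\,(f\ell[g]-g\ell[f])(\xi)\Bigr).
\end{equation}
Let $\xi\in Z$ satisfy one of the hypotheses of Lemma \ref{L:local}. Choose $f\in\cU$ with $f(\xi)\ne0$, and apply that lemma to $\Lambda=\mathfrak b(f,\cdot)$. We obtain
\begin{equation}\label{atom}
\gamma_\xi\,g'(\xi)+\mu(\{\xi\})\,\ell[g](\xi)=0\qquad(g\in\cV,\ g(\xi)=0).
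\end{equation}
Suppose that $\sigma(\xi)\ne0$. An element $g$ of order two gives $\mu(\{\xi\})=0$, since $Q_\xi(2)\neq0$. If $\eta(\xi)\ne0$, an element of order one then gives $\gamma_\xi=0$. Thus all the $\gamma_\xi$ vanish. On each component $J$ of $\{x\in\R:\sigma(x)\neq0\}$ we now have $d\mu=c_JW_0\eta^{-2}dx$ with a single constant $c_J$, which is zero if $\eta$ vanishes in $J$.

\emph{Step 3: the interval.} Since $L^2(\mu)$ has infinite dimension, $c_I>0$ for some component $I$. Then $\eta$ has no zero in $\overline I$, and $W_0$ has finite moments on $I$. If $\deg\sigma=2$, then $W_0$ behaves like a power of $|x|$ at infinity. So $I$ is bounded, $\sigma$ has two distinct real zeros, and $W_0$ is a Jacobi weight. If $\deg\sigma=1$, then $W_0$ is a power times an exponential on a half-line, hence a Laguerre weight. If $\sigma$ is constant, then $W_0$ is the exponential of a quadratic, hence a Hermite weight. Integrability gives $\alpha,\beta>-1$. On the other components $W_0$ does not have finite moments, so $c_J=0$ there.

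At a finite endpoint $\xi$ of $I$ we have $d_\xi=1$, and $Q_\xi(j)$ is a multiple of $j(j+\alpha)$ or $j(j+\beta)$. So \eqref{atom} holds, and an element $g$ of order one gives $\mu(\{\xi\})=0$. Now \eqref{boundary} shows that $\mathfrak b=0$.
\end{proof}

\subsection{The Completeness Theorem}

\begin{theorem}\label{T:complete}
Let $\{p_n\}$ be an exceptional orthogonal polynomial system.
\begin{enumerate}
\item[$(a)$] If it is reduced, then $\mu$ is unique up to a constant factor and is given by Lemma \ref{L:measure}. Moreover $\deg\eta=|A|$ and $\eta^2\cP\subset\cU$.
\item[$(b)$] In general, $\{p_n\}$ is complete in $L^2(\mu)$ if and only if $\mu$ has no atom at a common zero of the $p_n$. In particular it is complete whenever $\mu$ has a density.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)$: Let $n$ be the degree of an element of $\cV$. The expression $\ell$ is symmetric and preserves both $\cV\cap\cP_n$ and $\cV\cap\cP_{n-1}$. The orthogonal complement of the second space in the first is therefore spanned by an eigenfunction of degree $n$. By (d), $n\notin A$. Hence $\cU=\cV$, and the claims follow from Lemmas \ref{L:form} and \ref{L:measure}.

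$(b)$: Suppose first that the system is reduced. If $f\in L^2(\mu)$ is orthogonal to $\cU\supset\eta^2\cP$, then all moments of $fW_0$ on $I$ vanish. Since $|f|W_0e^{\varepsilon|x|}$ is integrable for small $\varepsilon>0$, the Fourier transform of $fW_0$ is analytic in a strip, and so $f=0$.

In general, let $g$ be the greatest common divisor of the $p_n$. If $\mu$ has no atom at a zero of $g$, then $f\mapsto f/g$ is unitary from $L^2(\mu)$ onto $L^2(g^2\mu)$, and the reduced case applies. If $\mu$ has an atom at such a zero, the indicator function of that point is orthogonal to every $p_n$.
\end{proof}

\section{A Comparison of Exceptional and Classical Polynomials}\label{S:compare}

From now on the system is reduced and normalized as in Lemma \ref{L:measure}, with $d\mu=W_0\eta^{-2}dx$ and $m=\deg\eta=|A|$. List the functions $p_n/\eta$ in order of increasing degree, scale them to have norm one in $H$ and positive leading coefficients, and call them $\varphi_0,\varphi_1,\ldots$. They are an orthonormal basis of $H$, and
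\begin{equation}\label{sandwich}
\eta\cP\subset\operatorname{span}\{\varphi_n\}\subset\eta^{-1}\cP .
\end{equation}
Expanding $f$ in the $p_n$ is the same as expanding $f/\eta$ in the $\varphi_n$.

The $\varphi_n$ are eigenfunctions of
\[
T:=\eta^{-1}\ell\eta=L+u,\qquad u=\ell[\eta]/\eta\in\cR .
\]
After adding a constant to $\ell$, we have $u(\infty)=0$. In particular $u$ is bounded on $I$. For large $n$ the degree of $\varphi_n$ is $n$, and comparison of leading terms gives $T[\varphi_n]=\lambda_n\varphi_n$. Two eigenfunctions $f,g\in\cR$ of $T$ with the same eigenvalue are proportional, since $\sigma W_0\Wr(f,g)$ is constant and tends to zero at the ends of $I$.

\subsection{A Representation of the Exceptional Functions}

\begin{lemma}\label{L:band}
Let $n\ge m$. Every polynomial of degree at most $n+m$ that is orthogonal in $H$ to $\cP_{n-m-1}$ has the form $q_1P_n+q_2\sigma P_n'$, with $q_1\in\cP_m$ and $q_2\in\cP_{m-1}$.
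\end{lemma}

\begin{proof}
These combinations have degree at most $n+m$. They are orthogonal to $h\in\cP_{n-m-1}$, because
\[
\int_I q_2h\,\sigma P_n'W_0\,dx=-\int_I\bigl((q_2h)'\sigma+q_2h\tau\bigr)P_nW_0\,dx=0 .
\]
At the $n$ zeros of $P_n$ we have $\sigma P_n'\ne0$, so a combination vanishes only if $q_1=q_2=0$. Both spaces thus have dimension $2m+1$.
\end{proof}

The existence of an operator intertwining $T$ with a classical operator is due to \cite{GFGM}. We need one that starts from $L$ itself, together with bounds on its coefficients.

\begin{theorem}\label{T:rep}
There are an integer $k\ge0$, a real monic polynomial $\Delta$ of degree $2k$, and functions
\[
r=\lambda^k+\sum_{j<k}r_j(x)\lambda^j,\qquad \tilde r=\lambda^k+\sum_{j<k}\tilde r_j(x)\lambda^j,\qquad s=\sum_{j<k}s_j(x)\lambda^j,
\]
whose coefficients are real elements of $\cR$ with $\deg r_j\le0$, $\deg\tilde r_j\le0$ and $\deg s_j\le-1$, such that for all large $n$, with $\lambda=\lambda_n$,
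\begin{equation}\label{rep}
\Delta(\lambda)^{1/2}\varphi_n=rP_n+s\sigma P_n',\qquad \Delta(\lambda)^{1/2}P_n=\tilde r\varphi_n-s\sigma\varphi_n' .
\end{equation}
If $m\ge1$, then $k\ge1$ and $s_{k-1}\ne0$.
\end{theorem}

\begin{proof}
Let $r,s$ be functions of $x$, let $L[y]=\lambda y$, and put $Y=ry+s\sigma y'$. Differentiation gives
\begin{equation}\label{matrix}
\binom{Y}{Y'}=\mathbf M\binom{y}{y'},\qquad
\mathbf M=\begin{pmatrix}r&\sigma s\\ r'-\lambda s&\tilde r\end{pmatrix},\qquad \tilde r=r+(\sigma s)'-\tau s,
\end{equation}
and $\lambda Y-T[Y]=E_1y+E_2\sigma y'$, where
\[
E_1=\sigma r''+\tau r'-ur-\lambda(2\sigma s'+\sigma's),\qquad E_2=2r'+(\sigma s)''-(\tau s)'-us .
\]

\emph{Solving $E_1=E_2=0$.} Let $n$ be large. For $h\in\cP_{n-m-1}$, the polynomial $\eta^2h\in\cU$ has degree less than $n+m$, so it is orthogonal to $p_{n+m}$ in $L^2(\mu)$. That is, $\eta\varphi_n$ is orthogonal to $h$ in $H$. By Lemma \ref{L:band}, $\varphi_n=rP_n+s\sigma P_n'$ for some non-zero pair
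\begin{equation}\label{pair}
(r,s)\in\eta^{-1}\cP_m\times\eta^{-1}\cP_{m-1}.
\end{equation}
Thus $E_1P_n+E_2\sigma P_n'=0$ at $\lambda=\lambda_n$. A fixed power of $\eta$ turns $E_1$ and $E_2$ into polynomials of degree bounded independently of $n$. As $E_2$ vanishes at the $n$ zeros of $P_n$, we get $E_2=0$ and then $E_1=0$.

On the space \eqref{pair}, the equations $E_1=E_2=0$ are a finite real linear system whose entries are affine in $\lambda$. It has a non-zero solution for infinitely many $\lambda$, so its minors of order $2m+1$ vanish identically. Hence it has a non-zero real solution $r=\sum_{j\le k}r_j\lambda^j$, $s=\sum_{j\le k}s_j\lambda^j$, with $(r_k,s_k)\ne(0,0)$. We fix this solution.

The coefficient of $\lambda^{k+1}$ in $E_1$ shows that $\sigma s_k^2$ is constant. This function tends to zero at a finite endpoint of $I$, or at infinity in the Hermite case, so $s_k=0$. The coefficient of $\lambda^k$ in $E_2$ now shows that $r_k$ is constant, and we take $r_k=1$. The bounds on the degrees follow from \eqref{pair} and \eqref{matrix}.

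The coefficient of $\lambda^k$ in $E_1$ gives $u=-(2\sigma s_{k-1}'+\sigma's_{k-1})$, with $s_{-1}=0$. If $m\geq1$, some $\varphi_n$ has a pole at a zero of $\eta$, which is impossible for an eigenfunction of $L$. So $u\neq0$, and the last assertion of the theorem follows.

\emph{The normalization.} The matrix $\mathbf M$ maps solutions of $L[y]=\lambda y$ to solutions of $T[Y]=\lambda Y$. For each equation, $\sigma W_0$ times a Wronskian is constant. Hence $\Delta:=\det\mathbf M$ does not depend on $x$. It is monic of degree $2k$ in $\lambda$.

Let $y$ depend smoothly on $\lambda$, with $y=P_n$ at $\lambda=\lambda_n$, and let a dot denote $\partial/\partial\lambda$. The differential equations give
\[
\bigl(\sigma W_0\Wr(y,\dot y)\bigr)'=-y^2W_0,\qquad\bigl(\sigma W_0\Wr(Y,\dot Y)\bigr)'=-Y^2W_0 .
\]
With $\mathbf y=(y,y')^T$, we have $\Wr(Y,\dot Y)=\Delta\Wr(y,\dot y)+\det(\mathbf M\mathbf y,\dot{\mathbf M}\mathbf y)$. Therefore
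\[
(\Delta y^2-Y^2)W_0=\bigl(\sigma W_0\det(\mathbf M\mathbf y,\dot{\mathbf M}\mathbf y)\bigr)' .
\]
At $\lambda=\lambda_n$ the determinant belongs to $\cR$, and integration over $I$ gives $\|Y\|_H^2=\Delta(\lambda_n)$. Since $Y\in\cR$, it follows that $Y=\pm\Delta(\lambda_n)^{1/2}\varphi_n$.

As $x\to\infty$, the quotient $Y/P_n$ tends to $r(\infty,\lambda_n)+n\lim\sigma s/x$. The second term is zero except in the Jacobi case, where $n=o(\lambda_n)$. So this limit is $\lambda_n^k(1+o(1))$, and the sign is positive for large $n$. This proves the first formula in \eqref{rep}. The second follows on inverting $\mathbf M$.
\end{proof}

\subsection{A Pointwise Estimate}

The two formulas in \eqref{rep} have the same form, so we can treat the two systems symmetrically. Let $\{\psi_n\}$ be either $\{P_n\}$ or $\{\varphi_n\}$, and let $\{\tilde\psi_n\}$ be the other. Let $u_\psi$ be $0$ or $u$, respectively. Write $T_\psi$ for the self-adjoint operator in $H$ that agrees with $L+u_\psi$ on the basis $\{\psi_n\}$, and $\lambda_n^\psi$ for its eigenvalues. These are distinct, and they equal $\lambda_n$ for large $n$. Let $U$ be the unitary operator given by
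\[
U\psi_n=\tilde\psi_n\qquad(n\ge0).
\]
Fix $c=1+\sup_I|u|$, and put
\[
\delta(x)=\frac{\sigma(x)}{2(1+|x|)}.
\]

\begin{lemma}\label{L:gradient}
The operator $G=(T_\psi+c)^{-1}$ is bounded on $H$ and preserves non-negativity. For $f\in H$, the function $v=Gf$ has a locally absolutely continuous derivative, satisfies $L[v]+(u_\psi+c)v=f$, and
\begin{equation}\label{gradient}
|v(x)|+\delta(x)|v'(x)|\le C\,(G|f|)(x)\qquad(x\in I).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cE(f,g)=\int_I(\sigma f'\bar g'+(u_\psi+c)f\bar g)W_0\,dx$. Let $g$ be locally absolutely continuous with $\cE(g,g)<\infty$. The function $\sigma W_0\psi_n'\bar g$ has an integrable derivative, so it has limits at the ends of $I$. At an infinite end the limit is zero because the function is integrable. At a finite end it is zero because $W_0\psi_n'\bar g$ is integrable and $1/\sigma$ is not. Hence
\[
\cE(\psi_n,g)=(\lambda_n^\psi+c)\langle\psi_n,g\rangle,
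\]
and in particular $\lambda_n^\psi+c\ge1$. The eigenfunction series of $v$ therefore converges in the norm of $\cE$, and $\cE(v,g)=\langle f,g\rangle$. Compactly supported $g$ give the differential equation. If $f\ge0$, the usual choice $g=\max(-v,0)$ gives $\cE(g,g)\le0$, so $v\ge0$.

By linearity it is enough to prove \eqref{gradient} for $f\ge0$. Fix $x\in I$ and write $\delta=\delta(x)$. In each classical case, $[x-\delta,x+\delta]\subset I$, and on this interval $\sigma\ge\sigma(x)/4$ and $|\tau|\le C(1+|x|)$. Thus $V(t)=v(x+\delta t)$ satisfies
\[
V\ge0,\qquad V''+b_1V'+b_0V\le0\qquad(|t|\le1),
\]
where $b_0$ and $b_1$ are bounded independently of $x$. Let $y_0(t)$ be the solution of $y''+b_1y'+b_0y=0$ with data $(1,0)$ at $0$, and let $y(t,t')$ be the solution with data $(0,1)$ at $t'$. There is a $t_0\in(0,1]$, independent of $x$, such that $y_0(t)\le2$ and $y(t,t')/(t-t')\ge\frac12$ for distinct $t,t'\in[-t_0,t_0]$. Variation of constants gives
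\[
0\le V(t)\le V(0)y_0(t)+V'(0)y(t,0)\qquad(|t|\le t_0).
\]
Choosing $t=\pm t_0$ with $tV'(0)\le0$, we find $t_0|V'(0)|\le4V(0)$.
\end{proof}

Call an operator $M$ on $H$ an \emph{analytic multiplier} for $\{\psi_n\}$ if $M\psi_n=m_n\psi_n$ for all $n$, where $m_n=F(\lambda_n)$ for large $n$ and $F$ is holomorphic at infinity.

\begin{lemma}\label{L:pointwise}
There are an integer $n_0$ and analytic multipliers $M_0,\ldots,M_k$ such that, for all $f\in H$,
\begin{equation}\label{pointwise}
|Uf|\le|f|+C\sum_{j=0}^kG|M_jf|+\sum_{n<n_0}|\langle f,\psi_n\rangle|\,|\tilde\psi_n-\psi_n|\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Take $\psi_n=P_n$; in the other case, replace $(r_j,s_j)$ by $(\tilde r_j,-s_j)$. Choose $n_0$ so that \eqref{rep} holds for $n\ge n_0$. Let $M_j\psi_n=0$ for $n<n_0$ and $M_j\psi_n=F_j(\lambda_n)\psi_n$ for $n\ge n_0$, where
\[
F_j(\lambda)=(\lambda+c)\lambda^j\Delta(\lambda)^{-1/2}\quad(j<k),\qquad F_k(\lambda)=(\lambda+c)\bigl(\lambda^k\Delta(\lambda)^{-1/2}-1\bigr).
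\]
These functions are holomorphic at infinity. With $r_k=1$ and $s_k=0$, formula \eqref{rep} says that
\begin{equation}\label{Uformula}
Uf-f=\sum_{j=0}^k(r_j+s_j\sigma D)GM_jf+\sum_{n<n_0}\langle f,\psi_n\rangle(\tilde\psi_n-\psi_n)
\end{equation}
when $f$ is one of the $\psi_n$. On $I$ we have $|r_j|\le C$ and $|s_j\sigma|\le C\delta$, so Lemma \ref{L:gradient} gives $|(r_j+s_j\sigma D)Gg|\le C\,G|g|$. Hence \eqref{Uformula} extends to all $f\in H$, and \eqref{pointwise} follows.
\end{proof}

\section{Exceptional Expansions in Banach Function Spaces}\label{S:spaces}

\subsection{The Equivalence of the Two Systems}

We say that $X$ is \emph{admissible} for $\{\psi_n\}$ if $(T_\psi-\lambda)^{-1}$ is $X$-bounded for every $\lambda\in\C$ that is not an eigenvalue of $T_\psi$.

\begin{theorem}\label{T:equiv}
Let $X$ be admissible for one of the systems $\{P_n\}$ and $\{\varphi_n\}$. Then it is admissible for both, $\cR\subset X\cap X'$, and $U$ and $U^{-1}$ are $X$-bounded. In particular \eqref{equiv} holds.
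\end{theorem}

\begin{proof}
Let $X$ be admissible for $\{\psi_n\}$, and put $z_n=(\lambda_n^\psi+c)^{-1}$. We have $G\in\cB_X$ and
\[
(z-G)^{-1}=z^{-1}+z^{-2}(T_\psi+c-z^{-1})^{-1}.
\]
So the spectrum of $G$ in the Banach algebra $\cB_X$ is $\{0\}\cup\{z_n\}$. An analytic multiplier is a function of $G$ that is holomorphic near this set. By the holomorphic functional calculus, it belongs to $\cB_X$.

In particular, the projection onto $\psi_n$ is $X$-bounded. Applying it to $\min(g,|\psi_n|)\operatorname{sgn}\psi_n$, where $g\in X$ is positive, we see that $\psi_n\in X$. By \eqref{sandwich}, $\eta\cP\subset X$. Every element of $\cR$ is dominated on $I$ by the modulus of an element of $\eta\cP$, so $\cR\subset X$. By \eqref{dual}, $X'$ is admissible as well, so $\cR\subset X'$.

Each term on the right of \eqref{pointwise} now has $X$-norm at most $C\|f\|_X$. Thus $U\in\cB_X$, and in the same way $U\in\cB_{X'}$. By \eqref{dual}, $U^{-1}=U^*\in\cB_X$. Finally, $U^{-1}(T_{\tilde\psi}-\lambda)^{-1}U$ is an analytic multiplier for $\{\psi_n\}$, so $X$ is admissible for $\{\tilde\psi_n\}$.
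\end{proof}

\subsection{Completeness, Convergence and Maximal Inequalities}

For $\kappa\ge0$, put $C_n^\kappa=\binom{n+\kappa}{n}$. The Ces\`aro means of order $\kappa$ are
\[
S_N^\kappa f=\sum_{n=0}^N\frac{C_{N-n}^\kappa}{C_N^\kappa}\langle f,\psi_n\rangle\psi_n .
\]
For $\kappa=0$ they are the partial sums. The first lemma below uses a standard summation by parts; see \cite{Trebels}.

\begin{lemma}\label{L:cesaro}
If the operators $S_N^\kappa$ are uniformly $X$-bounded for some $\kappa\ge0$, then $X$ is admissible for $\{\psi_n\}$.
\end{lemma}

\begin{proof}
Means of higher order are convex combinations of means of lower order, so we may take $\kappa$ to be an integer. Let $m_n=(\lambda_n^\psi-\lambda)^{-1}$ and $\nabla m_n=m_n-m_{n+1}$. For large $n$, $m_n$ is a rational function of $n$ that vanishes at infinity, so $\nabla^jm_n=O(n^{-1-j})$. Repeated summation by parts gives $m_n=\sum_{N\ge n}C_{N-n}^\kappa\nabla^{\kappa+1}m_N$. Hence
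\[
(T_\psi-\lambda)^{-1}=\sum_{N\ge0}C_N^\kappa\,(\nabla^{\kappa+1}m_N)\,S_N^\kappa,
\]
and the series converges in $\cB_X$ because its terms are $O(N^{-2})$.
\end{proof}

The next lemma adapts a classical argument from the Bernstein approximation problem \cite[Chapter VI]{Koosis}. In $L^2$ it belongs to the theory of the index of determinacy of Berg and Dur\'an \cite{BD}. For an integer $j$, let $X_j$ be the space with norm $\|(1+|x|)^jf\|_X$.

\begin{lemma}\label{L:density}
If $\cP$ is a dense subspace of $X$, then it is a dense subspace of $X_j$ for every $j\ge0$.
\end{lemma}

\begin{proof}
By induction we may take $j=1$. Clearly $\cP\subset X_1$, and $X_1$ is separable because it is isometric to $X$. If $\cP$ is not dense, some real non-zero $g\in(X_1)'$ satisfies $\int_IpgW_0\,dx=0$ for all $p\in\cP$. Put
\[
F(z)=\int_I\frac{g(x)W_0(x)}{x-z}\,dx\qquad(z\notin\R).
\]
In each half-plane, $F$ is not identically zero, and it is a difference of two Herglotz functions. It is thus a quotient of bounded analytic functions there, and so $\log|F|$ is locally integrable on $\C$ with respect to area. Since $(p(x)-p(z))/(x-z)$ is a polynomial in $x$,
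\[
|p(z)F(z)|=\Bigl|\int_I\frac{p(x)g(x)W_0(x)}{x-z}\,dx\Bigr|\le C\,\frac{1+|z|}{|\operatorname{Im}z|}\,\|p\|_X .
\]
The subharmonic functions $\log|p|$ with $\|p\|_X\le1$ therefore have a common locally integrable majorant. By the sub-mean value inequality, they are uniformly bounded above on compact subsets of $\C$. So a sequence of polynomials that converges in $X$ converges locally uniformly in $\C$, and every element of $X$ agrees almost everywhere with an entire function. This is false for the indicator function of a compact subinterval of $I$, which lies in $X$ because $1\in X$.
\end{proof}

\begin{theorem}\label{T:transfer}
Let $X$ be any Banach function space on $I$, and let $\kappa\ge0$. Each of the following statements is true for $\psi_n=\varphi_n$ if and only if it is true for $\psi_n=P_n$.
\begin{enumerate}
\item[$(a)$] The $\psi_n$ belong to $X$ and span a dense subspace of $X$.
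\item[$(b)$] The operators $S_N^\kappa$ are uniformly $X$-bounded.
\item[$(c)$] The $\psi_n$ belong to $X\cap X'$, and $S_N^\kappa f\to f$ in $X$ for every $f\in X$.
\item[$(d)$] $\bigl\|\sup_N|S_N^\kappa f|\bigr\|_X\le C\|f\|_X$ for all $f\in H\cap X$.
\end{enumerate}
Each of $(b)$, $(c)$ and $(d)$ implies that $X$ is admissible, and hence implies \eqref{equiv}.
\end{theorem}

\begin{proof}
$(a)$: By \eqref{sandwich}, if either system lies in $X$, then $\cR\subset X$. On $I$, $|\eta|$ is comparable to $(1+|x|)^m$. So multiplication by $\eta$ is an isomorphism of $X_m$ onto $X$, and of $X$ onto $X_{-m}$.

If $\cP$ is dense in $X$, it is dense in $X_m$ by Lemma \ref{L:density}. Then $\eta\cP$ is dense in $X$, and so is the span of the $\varphi_n$. Conversely, if that span is dense in $X$, then so is $\eta^{-1}\cP$. Hence $\cP$ is dense in $X_{-m}$, and by Lemma \ref{L:density} it is dense in $X$.

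Now suppose that $(b)$, $(c)$ or $(d)$ holds for $\{\psi_n\}$. Statement $(d)$ implies $(b)$, and so does $(c)$, by the uniform boundedness principle. By Lemma \ref{L:cesaro} and Theorem \ref{T:equiv}, $X$ is admissible and $U^{\pm1}\in\cB_X$. The means of the other system are $\tilde S_N^\kappa=US_N^\kappa U^{-1}$. This proves the claim for $(b)$.

$(c)$: Here $H\cap X$ is dense in $X$, so $U$ extends to an isomorphism of $X$. We have $\tilde\psi_n\in\cR\subset X\cap X'$, and the identity $\langle Uf,\tilde\psi_n\rangle=\langle f,\psi_n\rangle$ extends by continuity. Thus $\tilde S_N^\kappa f=US_N^\kappa U^{-1}f\to f$.

$(d)$: Let $g=U^{-1}f$ and $S^*h=\max_{N\le N_1}|S_N^\kappa h|$. Apply \eqref{pointwise} to $S_N^\kappa g$. Since $M_j$ commutes with $S_N^\kappa$ and $G$ preserves non-negativity,
\[
\max_{N\le N_1}|\tilde S_N^\kappa f|\le S^*g+C\sum_{j=0}^kG(S^*M_jg)+\sum_{n<n_0}|\langle g,\psi_n\rangle|\,|\tilde\psi_n-\psi_n| .
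\]
The right side has $X$-norm at most $C\|f\|_X$, independently of $N_1$. Now let $N_1\to\infty$.
\end{proof}

\begin{remark}
Part $(a)$ is a M\"untz-type statement: whatever the weight, the missing degrees of an exceptional system do not affect density. Theorem \ref{T:equiv} also shows that the two systems have the same multipliers from one admissible space to another.
\end{remark}

\subsection{Equiconvergence}

\begin{theorem}\label{T:equiconv}
Suppose that statement $(c)$ of Theorem \ref{T:transfer} holds with $\kappa=0$, as it does for $X=H$. Then, for every $f\in X$,
\[
D_Nf:=\sum_{n\le N}\langle f,\varphi_n\rangle\varphi_n-\sum_{n\le N}\langle f,P_n\rangle P_n\longrightarrow0
\]
uniformly on compact subsets of $I$.
\end{theorem}

\begin{proof}
We may take $f$ real and $N$ large. For $h\in\cP_{N-m}$, the function $\eta h$ lies both in $\cP_N$ and in the span of $\varphi_0,\ldots,\varphi_N$. So $\langle D_Nf,\eta h\rangle=0$, and Lemma \ref{L:band} gives $\eta D_Nf=q_1P_N+q_2\sigma P_N'$ with real $q_1\in\cP_m$ and $q_2\in\cP_{m-1}$.

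Let $J\subset I$ be a compact interval, and introduce Pr\"ufer variables by
\[
P_N=\varrho\cos\vartheta,\qquad\sqrt\sigma\,P_N'=-\sqrt{\lambda_N}\,\varrho\sin\vartheta .
\]
The differential equation gives $\varrho'/\varrho=O(1)$ and $\vartheta'=\sqrt{\lambda_N/\sigma}+O(1)$ on $J$, uniformly in $N$. We have $\eta D_Nf=\varrho g$, where $g=q_1\cos\vartheta-q_3\sqrt\sigma\sin\vartheta$ and $q_3=\sqrt{\lambda_N}\,q_2$. Let $E=\int_J(q_1^2+\sigma q_3^2)\,dx$. The degrees of $q_1$ and $q_3$ are bounded, so $\sup_Jg^2\le CE$. One integration by parts gives
\[
\int_Jg^2\,dx=\bigl(\tfrac12+O(\lambda_N^{-1/2})\bigr)E .
\]
Hence $\sup_J|g|\le C\int_J|g|\,dx$. Since $\max_J\varrho\le C\min_J\varrho$ and $1\in X'$, it follows that
\[
\sup_J|D_Nf|\le C\int_J|D_Nf|\,dx\le C\|D_Nf\|_X .
\]
The right side tends to zero by Theorem \ref{T:transfer}.
\end{proof}

Thus, for such $f$, the classical theorems on pointwise and almost everywhere convergence, such as those in \cite{Mu3}, apply to exceptional expansions.

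\section{Exceptional Laguerre Expansions in Weighted $L^p$ Spaces}\label{S:laguerre}

\subsection{Power Weights}

Let the system be of Laguerre type, with parameter $\alpha>-1$. For $1\le p\le\infty$ and real $a,b,\theta$, consider
\begin{equation}\label{powerspace}
\|f\|_X=\|\omega f\|_{L^p(0,\infty)},\qquad\omega(x)=x^a(1+x)^be^{-\theta x}.
\end{equation}
The expansions are defined in $X$, that is, $\cP\subset X\cap X'$, exactly when
\begin{equation}\label{defined}
0<\theta<1,\qquad x^a\in L^p(0,1),\qquad x^{\alpha-a}\in L^{p'}(0,1),
\end{equation}
where $1/p+1/p'=1$.

\begin{theorem}\label{T:power}
The space \eqref{powerspace} is admissible if and only if \eqref{defined} holds. In that case \eqref{equiv} holds for every exceptional Laguerre system with parameter $\alpha$.
\end{theorem}

\begin{proof}
Necessity is part of Theorem \ref{T:equiv}. Assume \eqref{defined}, let $\lambda\notin\N_0$, and put
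\[
g_\lambda(x,y)=\frac{\Gamma(-\lambda)}{\Gamma(\alpha+1)}\,\Phi(-\lambda,\alpha+1;\min(x,y))\,\Psi(-\lambda,\alpha+1;\max(x,y)),
\]
where $\Phi$ and $\Psi$ are the confluent hypergeometric functions of Kummer and Tricomi. We use these facts from \cite[Chapter VI]{Erdelyi}. Both functions solve $L[y]=\lambda y$, with Wronskian $-\Gamma(\alpha+1)x^{-\alpha-1}e^x/\Gamma(-\lambda)$. The function $\Phi$ is entire and is $O(e^xx^{-\operatorname{Re}\lambda-\alpha-1})$ as $x\to\infty$. The function $\Psi$ and its derivative are $O(x^{\operatorname{Re}\lambda})$ as $x\to\infty$. As $x\to0$, $\Psi=O(x^{-(1-\varepsilon)(\alpha+1)})$ for some $\varepsilon\in(0,1)$.

The integral operator with kernel $g_\lambda(x,y)W_0(y)$ is bounded on $X$ if the kernel $K(x,y)=\omega(x)|g_\lambda(x,y)|W_0(y)/\omega(y)$ defines a bounded operator on $L^p(0,\infty)$. Let $0<\varepsilon'<\min(\theta,1-\theta)$. The estimates above give
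\[
K(x,y)\le C\begin{cases}
e^{-\varepsilon'|x-y|},&x,y\ge1,\\
x^ae^{-\varepsilon'y},&x\le1\le y,\\
e^{-\varepsilon'x}y^{\alpha-a},&y\le1\le x,\\
x^ay^{\alpha-a}\max(x,y)^{-(1-\varepsilon)(\alpha+1)},&x,y\le1 .
\end{cases}
\]
In the first line we used $\max(x/y,y/x)\le1+|x-y|$. The first three parts are bounded on $L^p$ by the inequalities of Young and H\"older.

The numbers $a+1/p$ and $\alpha-a+1/p'$ are non-negative and have sum $\alpha+1$. So the fourth part is at most
\[
C\,x^{a-(1-\varepsilon)(a+1/p)}\;y^{\alpha-a-(1-\varepsilon)(\alpha-a+1/p')}.
\]
By \eqref{defined}, the first factor is in $L^p(0,1)$ and the second is in $L^{p'}(0,1)$. The integral operator is therefore bounded on $X$. The case $p=2$, $a=\alpha/2$, $b=0$, $\theta=\frac12$ shows that it is bounded on $H$. By Green's formula it maps $P_n$ to $P_n/(n-\lambda)$, so it is the resolvent. Thus $X$ is admissible, and Theorem \ref{T:equiv} completes the proof.
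\end{proof}

We now return to the polynomials $p_n$. The orthonormal functions in $L^2(I;dx)$ that they define are $\mathcal F_n=\varphi_nW_0^{1/2}$. For the Type III polynomials, these are the normalized multiples of $L_{m,j}^{\mathrm{III},\alpha}\,(W_m^{\mathrm{III},\alpha})^{1/2}$, $j=0,m+1,m+2,\ldots$. The classical Laguerre functions are $\mathcal L_n^\alpha=P_nW_0^{1/2}$.

\begin{corollary}\label{C:laguerre}
Consider any exceptional Laguerre system with parameter $\alpha$, for instance one of Type I, II or III.
\begin{enumerate}
\item[$(a)$] The norms of $\sum c_n\mathcal F_n$ and $\sum c_n\mathcal L_n^\alpha$ in $L^p(0,\infty)$ are equivalent for all $1\le p\le\infty$ if $\alpha\ge0$, and for $2/(2+\alpha)<p<2/|\alpha|$ if $\alpha<0$. No other $p$ is such that the $\mathcal F_n$ lie in $L^p\cap L^{p'}$.
\item[$(b)$] For $1<p<\infty$, the expansion in $\{\mathcal F_n\}$ of every $f\in L^p(0,\infty)$ exists and converges to $f$ in $L^p$ if and only if
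\[
\Bigl|\frac1p-\frac12\Bigr|<\min\Bigl\{\frac14,\frac{\alpha+1}{2}\Bigr\}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Part $(a)$ is Theorem \ref{T:power} with $a=\alpha/2$, $b=0$ and $\theta=\frac12$. Statement $(b)$ with $\mathcal L_n^\alpha$ in place of $\mathcal F_n$ is the theorem of Askey and Wainger \cite{AW} and Muckenhoupt \cite{Mu2}. Theorem \ref{T:transfer}$(c)$ transfers it to $\{\mathcal F_n\}$.
\end{proof}

\begin{remark}
Let $1<p<\infty$. Hermite function expansions converge in $L^p(\R)$ exactly when $4/3<p<4$ \cite{AW}. Jacobi expansions converge in $L^p(W_0\,dx)$ exactly when $|1/p-1/2|<1/(4\gamma+4)$, where $\gamma=\max\{\alpha,\beta,-\frac12\}$ \cite{Mu1}. By Theorem \ref{T:transfer}, the first range is exact for the functions $\mathcal F_n$ of every exceptional Hermite system. The second is exact in $L^p(\mu)$ for every exceptional Jacobi system.
\end{remark}

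\subsection{A Weight for Which the Equivalence Fails}

Theorem \ref{T:power} suggests that \eqref{equiv} might hold in every space in which the expansions are defined. This is false, even for weighted $L^2$ spaces.

\begin{theorem}\label{T:counter}
For every exceptional Laguerre or Hermite system with $m\ge1$, there is a weight $\omega$ such that the space with norm $\|f\|_X=\|\omega f\|_H$ satisfies $\cP\subset X\cap X'$, but \eqref{equiv} fails.
\end{theorem}

\begin{proof}
Take $\psi_n=P_n$ and $Kf=Uf-f$. We first estimate $(Kf)'$ on $[2,\infty)$.

Let $g\in H$ and $V=G|g|$. By \eqref{gradient}, $|V'|\le CxV$. So $V$ and $W_0$ change only by bounded factors on $[x,x+1/x]$, and $V(x)^2W_0(x)\le Cx\|g\|_H^2$. By \eqref{gradient} again,
\[
|Gg(x)|+|(Gg)'(x)|\le Cx^{3/2}W_0(x)^{-1/2}\|g\|_H .
\]
In Lemma \ref{L:pointwise}, $F_{k-1}(\infty)=1$ and $F_j(\infty)=0$ for $j<k-1$. Hence, for $j<k$, we have $M_j=F_j(\infty)+GM_j'$ with $M_j'$ bounded on $H$. Differentiate \eqref{Uformula}, using $\sigma(Gg)''=-\tau(Gg)'+cGg-g$ and $s_k=0$. We find an $R>0$ such that
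\begin{equation}\label{jump}
|(Kf)'+s_{k-1}f|\le Cx^RW_0(x)^{-1/2}\|f\|_H\qquad(\text{a.e. }x\ge2).
\end{equation}
By Theorem \ref{T:rep}, $\eta s_{k-1}$ is a non-zero polynomial. So, for large $x$, $s_{k-1}$ has constant sign and $|s_{k-1}(x)|\ge c_0x^{-m}$ with $c_0>0$.

For each integer $t\ge2$, let $h_t=t^{-2(R+m+1)}$ and $J_t=[t,t+h_t]$. Put $\omega(x)=e^{-x/4}$ on $\bigcup J_t$ and $\omega(x)=1$ elsewhere. Then $\cP\subset X\cap X'$. Let $f_t=(h_tW_0(t))^{-1/2}\chi_{J_t}$, so that
\[
\|f_t\|_H\le C,\qquad\|f_t\|_X\le Ce^{-t/4}.
\]
For $x\in(t-h_t,t)$ and large $t$, integration of \eqref{jump} gives
\[
|Kf_t(x+2h_t)-Kf_t(x)|\ge\bigl(\tfrac12c_0t^{-m}h_t^{1/2}-Ct^Rh_t\bigr)W_0(t)^{-1/2}\ge\tfrac14c_0t^{-m}h_t^{1/2}W_0(t)^{-1/2}.
\]
At both $x$ and $x+2h_t$ we have $\omega=1$ and $Uf_t=Kf_t$. Squaring and integrating in $x$, we obtain $\|Uf_t\|_X\ge C^{-1}t^{-m}h_t$. Thus $\|Uf_t\|_X/\|f_t\|_X\to\infty$. Since $\|\cdot\|_X\le\|\cdot\|_H$, the same happens when each $f_t$ is replaced by a polynomial close enough to it in $H$.
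\end{proof}

So \eqref{equiv} does need a hypothesis on $X$, although Theorem \ref{T:transfer} needs none. We have not determined all the spaces in which \eqref{equiv} holds, and we do not claim that admissibility is necessary for it.

\section{Appendix}

For the Type III polynomials, Theorem \ref{T:rep} holds with $k=1$. Write $\eta_m(x)=L_m^{-\alpha-1}(-x)$, a constant multiple of $\eta$, and let $y=L_n^\alpha$ with $n\ge1$. The defining formula in \cite{LLMS} is
\[
L_{m,m+n}^{\mathrm{III},\alpha}=xy''\eta_m-(m+1)y'L_{m+1}^{-\alpha-2}(-x).
\]
Laguerre's equation gives $(m+1)L_{m+1}^{-\alpha-2}(-x)=x\eta_m'+(x-\alpha-1)\eta_m$, and therefore
\[
L_{m,m+n}^{\mathrm{III},\alpha}=-(n\eta_my+x\eta_m'y').
\]
Using $x\eta_m''+(x-\alpha)\eta_m'=m\eta_m$, we find
\[
r=\lambda,\qquad s=\frac{\eta'}{\eta},\qquad\tilde r=\lambda+m-x\Bigl(\frac{\eta'}{\eta}\Bigr)^2,\qquad\Delta(\lambda)=\lambda(\lambda+m).
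\]
Thus $\varphi_0$ is a multiple of $1/\eta$, and
\[
\varphi_n=\frac{1}{\sqrt{n(n+m)}}\Bigl(nP_n+\frac{x\eta'}{\eta}P_n'\Bigr)\qquad(n\ge1).
\]
In particular, the squared norm of $L_{m,m+n}^{\mathrm{III},\alpha}$ for the weight \eqref{W3} is $n(n+m)\Gamma(n+\alpha+1)/n!$, in agreement with \cite[Theorem 5.3]{LLMS}.

\end{document}
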